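\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\newcommand{\QQ}{{\bf Q}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[A short proof of Gessel's lattice path conjecture]
{A short proof of Gessel's lattice path conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Gessel walk starts at the origin, takes its steps among East, West,
North-East and South-West, and never leaves the first quadrant. The walks that
return to the origin are counted by a product formula conjectured by Gessel,
and the generating function of all the walks is algebraic. We give a short
self-contained proof of both theorems, with every calculation done by hand.
The generating functions of the walks ending on the axes are governed by a
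single rational function of degree three. Its critical values can be read off
at once, and they determine it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Main results}
A \emph{Gessel walk} is a path in ${\bf N}^2=\{0,1,2,\ldots\}^2$ that begins
at $(0,0)$ and has its steps in $\{(1,0),(-1,0),(1,1),(-1,-1)\}$. Write
$q(i,j;n)$ for the number of such walks with $n$ steps and endpoint $(i,j)$,
and consider the generating function (GF)
\[
   Q(x,y)=Q(x,y;z)=\sum_{i,j,n\geq0}q(i,j;n)\,x^iy^jz^n\in\QQ[x,y][[z]].
\]
We prove the following two statements.
\begin{enumerate}[label={\rm(\Alph*)},ref={\rm(\Alph*)}]
\item\label{A} With $(\alpha)_n=\alpha(\alpha+1)\cdots(\alpha+n-1)$, one has,
for every $n\geq0$,
\begin{equation}\label{eq:gessel}
   q(0,0;2n)=16^n\,\frac{(5/6)_n\,(1/2)_n}{(2)_n\,(5/3)_n}.
\end{equation}
\item\label{B} The series $Q(x,y;z)$ is algebraic over $\QQ(x,y,z)$.
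\end{enumerate}
Both are known, and our aim is a simpler proof. It uses only formal power
series, the chain rule, and the relations between the roots and the
coefficients of a cubic. No result from the literature is invoked.

\subsection*{Context of the problem}
Gessel conjectured \eqref{eq:gessel} around 2001. His model later stood out in
the classification of quadrant walks with small steps: among the $23$ models
whose associated group is finite, it was the only one left unsolved by
Bousquet-M\'elou and Mishna \cite{BMM}.

\subsection*{Earlier proofs}
Kauers, Koutschan and Zeilberger \cite{KKZ} proved \ref{A}, and Bostan and
Kauers \cite{BK} proved \ref{B}, in both cases by large computer calculations.
The first proof without a computer is due to Bostan, Kurkova and Raschel
\cite{BKR}. They continue the GFs to the universal covering of an elliptic
curve, express them through Weierstrass zeta functions, and deduce \ref{A} and
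\ref{B} from identities between special functions. Budd \cite{Budd} obtained
\ref{A} from the enumeration of walks by winding angle, again with elliptic
functions. The model can also be solved by reflection, once the harder problem
of walks avoiding a quadrant has been solved \cite{BM3q}.

The simplest proofs we know of, and the closest to ours, are those of
Bousquet-M\'elou \cite{BM} and of Bernardi, Bousquet-M\'elou and Raschel
\cite[Section~3]{BBMR}; the second introduced Tutte's invariants into the
subject. Both substitute algebraic roots of the kernel into $Q$, after
checking that this is legitimate. Both arrive at a cubic equation, for
$Q(x,0)$ or for $Q(0,y)$, which contains three unknown series in $z$. These
are then found by the generalized quadratic method of \cite{BMJ} and by
elimination in a polynomial system. In \cite{BM}, this stage is supported by a
Maple session and produces an equation of degree $8$ for $Q(0,0)$. Passing
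from that equation to \eqref{eq:gessel} is a further step.

\subsection*{Our method and the plan of the article}
In Section~\ref{sec:cubic} we cancel the kernel by solving for the length
variable $z$, in which it is linear. This leads quickly to two equations
\[
   f(U(x))=I(x),\qquad f(V(y))=J(y),\qquad\text{with}\quad
   f(w)=(w-G)^2+b+\frac cw .
\]
Here $U$, $V$ and $G$ are simple transforms of $Q(x,0)$, $Q(0,y)$ and
$Q(0,0)$, and $I,J$ are explicit rational functions. In
Section~\ref{sec:param} the chain rule shows that the critical values of $f$
are $0$ and $(1\pm4z)^2$. Finding $f$ then amounts to solving one quadratic
equation. We deduce \ref{A} in Section~\ref{sec:A} and \ref{B} in
Section~\ref{sec:B}.

Several ideas are borrowed. Section~\ref{sec:cubic} follows the invariant
method: up to affine changes, $V$ and $J$ are the invariants of \cite{BBMR},
and the two equations above are the cubic equations of \cite{BM,BBMR} in
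another form. Lemma~\ref{lem:constant} is a variant of the invariant lemma
\cite[Lemma~2.6]{BMinv}. Solving the kernel for the length variable is used
for rational functions in \cite{BH}, and is close in spirit to Gessel's
treatment of Kreweras walks \cite{Ge}. Looking at critical points is the
principle of the quadratic method, and the points $x=\pm1$ already occur in
\cite{BM}. Our contribution is the short route to the cubic equations, their
solution by hand in Section~\ref{sec:param}, and the direct passage to
\eqref{eq:gessel} in Section~\ref{sec:A}.

\section{Cubic equations for the generating functions}
\label{sec:cubic}

\subsection*{The functional equation}
A non-empty walk is a shorter walk followed by a step. This step cannot be
West if the shorter walk ends on the vertical axis, and it cannot be
South-West if the shorter walk ends on either axis. Hence
\begin{multline*}
   Q(x,y)=1+z(x+xy)Q(x,y)+\frac zx\bigl[Q(x,y)-Q(0,y)\bigr]\\
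   +\frac z{xy}\bigl[Q(x,y)-Q(x,0)-Q(0,y)+Q(0,0)\bigr],
\end{multline*}
or equivalently
\begin{multline}\label{eq:functional}
   \bigl[xy-z(1+y)(1+x^2y)\bigr]\,Q(x,y)\\
   =xy-zQ(x,0)-z\bigl[(1+y)Q(0,y)-Q(0,0)\bigr].
\end{multline}
The bracket on the left is called the kernel. We replace the three unknown
series on the right by
\begin{align}
   G&=1+2z^2Q(0,0),\nonumber\\
   U(x)&=\frac{2z}{x}+2z^2Q(x,0),\label{eq:GUV}\\
   V(y)&=\frac{2y}{1+y}-2z^2\bigl[(1+y)Q(0,y)-Q(0,0)\bigr],\nonumber
\end{align}
and we introduce the rational functions
\begin{equation}\label{eq:IJ}
   I(x)=\Bigl(1-2z\Bigl(x+\frac1x\Bigr)\Bigr)^2,\qquad
   J(y)=(1-y)^2\Bigl(\frac1{(1+y)^2}-\frac{4z^2}{y}\Bigr).
\end{equation}

\subsection*{Cancelling the kernel}
The kernel vanishes when $z$ is replaced by
\[
   Z=\frac{xy}{(1+y)(1+x^2y)}.
\]
This is $xy$ times a power series in $x,y$ with constant term $1$. The
substitution $z\mapsto Z$ therefore defines a ring homomorphism
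\[
   \mathcal R:=\QQ[[x,y,z]]\bigl[1/(xyz)\bigr]\longrightarrow
   \QQ[[x,y]]\bigl[1/(xy)\bigr].
\]
We write $E\equiv F$ when $E,F\in\mathcal R$ have the same image.

\begin{lem}\label{lem:pairs}
One has $U(x)\equiv V(y)$ and $I(x)\equiv J(y)$.
\end{lem}

\begin{proof}
The right-hand side of \eqref{eq:functional} is $\equiv0$, so that
\[
   U(x)-V(y)\equiv\frac{2z}{x}+2zxy-\frac{2y}{1+y}
   =\frac{2z(1+x^2y)}{x}-\frac{2y}{1+y}\equiv0.
\]
The second relation follows from the identities
\[
   1-2Z\Bigl(x+\frac1x\Bigr)=\frac{(1-y)(1-x^2y)}{(1+y)(1+x^2y)},\qquad
   \frac1{(1+y)^2}-\frac{4Z^2}{y}=\frac{(1-x^2y)^2}{(1+y)^2(1+x^2y)^2}.
   \qedhere
\]
\end{proof}

In the absence of poles, relations of this kind are trivial.

\begin{lem}\label{lem:constant}
If $E\in\QQ[[x,z]]$ and $F\in\QQ[[y,z]]$ satisfy $E\equiv F$, then
$E=F\in\QQ[[z]]$.
\end{lem}

\begin{proof}
Every monomial $x^iy^jz^n$ of $E-F$ has $i=0$ or $j=0$. Its image is
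$x^{i+n}y^{j+n}$ plus terms of higher total degree, and the pair $(i+n,j+n)$
determines $(i,j,n)$, because $n$ is its minimum. If $E-F$ were non-zero, its
monomials with $i+j+2n$ minimal would thus give terms of the image that
nothing can cancel. So $E=F$, and this series involves neither $x$ nor $y$.
\end{proof}

\subsection*{Removing the poles}
We now combine the two relations of Lemma~\ref{lem:pairs} so that the poles at
$x=0$ and $y=0$ disappear.

\begin{prop}\label{prop:cubic}
There exist $b,c\in\QQ[[z]]$ such that $f(w)=(w-G)^2+b+c/w$ satisfies
\begin{equation}\label{eq:key}
   f(U(x))=I(x),\qquad f(V(y))=J(y).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:GUV}, $U=(2z/x)(1+xzQ(x,0))$ and $V=y\,v(y)$, where
$v(y)\in\QQ[[y,z]]$ has constant term $2$. Thus $U$ and $V$ are invertible in
$\mathcal R$. Put $c=-4z^2v(0)\in\QQ[[z]]$ and
\[
   E=I-(U-G)^2-\frac cU,\qquad F=J-(V-G)^2-\frac cV .
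\]
Then $E\equiv F$ by Lemma~\ref{lem:pairs}.

The series $I$ and $(U-G)^2$ are the squares of
\[
   \frac{2z}x-1+2zx\qquad\text{and}\qquad
   \frac{2z}x-1+2z^2\bigl[Q(x,0)-Q(0,0)\bigr].
\]
The difference of these two expressions lies in $x\,\QQ[[x,z]]$ and their sum
in $x^{-1}\QQ[[x,z]]$, so $I-(U-G)^2\in\QQ[[x,z]]$. As $z$ divides $c$, also
$c/U\in\QQ[[x,z]]$. Hence $E\in\QQ[[x,z]]$.

Both $J$ and $c/V$ lie in $-4z^2/y+\QQ[[y,z]]$, so $F\in\QQ[[y,z]]$. By
Lemma~\ref{lem:constant}, $E$ and $F$ are equal to the same series
$b\in\QQ[[z]]$, which is \eqref{eq:key}.
\end{proof}

\section{Generating functions in terms of one algebraic series}
\label{sec:param}

\subsection*{Statement of the result}
In this section we determine $f$, with the following outcome.

\begin{thm}\label{thm:param}
There is a series $r\in\QQ[[z]]$ with constant term $1$ such that
\begin{equation}\label{eq:param}
   256z^2=\frac{(1-r^2)(1+3r^2)^3}{r^2},\qquad G=\frac{1+6r^2-3r^4}{4r},
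\end{equation}
and such that the function $f$ of Proposition~\ref{prop:cubic} is given by
\begin{equation}\label{eq:f}
   w\,f(w)=\Bigl(w-\frac{(1+r^2)^2}{4r}\Bigr)^2\bigl(w-2r(1-r^2)\bigr).
\end{equation}
\end{thm}

\subsection*{Preliminary result}
Consider the three series
\[
   u_\pm=U(\pm1)=\pm2z+O(z^2),\qquad a=V(1)=1+O(z^2).
\]
They are distinct and non-zero.

\begin{lem}\label{lem:critical}
The derivative $f'$ vanishes at $u_+$, $u_-$ and $a$. Moreover,
\[
   f(u_+)=(1-4z)^2,\qquad f(u_-)=(1+4z)^2,\qquad f(a)=0.
\]
\end{lem}

\begin{proof}
As Laurent series in $z$, $U$ and $1/U$ have their coefficients in
$\QQ[x,1/x]$, while $V$ and $1/V$ have theirs in $\QQ[y,1/y,1/(1+y)]$. We may
therefore set $x=\pm1$ and $y=1$ in \eqref{eq:key}, which gives the three
values, and also in the derivatives
\[
   f'(U(x))\,U'(x)=I'(x),\qquad f'(V(y))\,V'(y)=J'(y).
\]
By \eqref{eq:IJ}, $I'(\pm1)=0$ and $J'(1)=0$, whereas $U'(\pm1)=-2z+O(z^2)$
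and $V'(1)=1/2+O(z^2)$ are non-zero.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:param}}
Put $\sigma=u_++u_-$ and $\tau=4a+\sigma$. These series have constant terms
$0$ and $4$. By Lemma~\ref{lem:critical}, the roots of
\[
   \tfrac12w^2f'(w)=w^3-Gw^2-\tfrac12c
\]
are $u_+$, $u_-$ and $a$. Hence $G=a+\sigma$ and $u_+u_-=-a\sigma$, and so
\[
   u_+^2+u_-^2=\sigma^2+2a\sigma,\qquad (u_+-u_-)^2=\sigma\tau .
\]
At each of the three roots we have $c/w=2w(w-G)$, that is,
$f(w)=3w^2-4Gw+G^2+b$. The values in Lemma~\ref{lem:critical} then give
\begin{align*}
   16z&=f(u_-)-f(u_+)=(u_+-u_-)(4G-3\sigma)=(u_+-u_-)\,\tau,\\
   2+32z^2&=f(u_+)+f(u_-)-2f(a)\\
   &=3(\sigma^2+2a\sigma-2a^2)-4(a+\sigma)(\sigma-2a)
    =2a^2+10a\sigma-\sigma^2 .
\end{align*}
Square the first relation. Multiply the second by $8$ and use
$4a=\tau-\sigma$. The results are
\begin{equation}\label{eq:system}
   256z^2=\sigma\tau^3,\qquad 16+256z^2=\tau^2+18\sigma\tau-27\sigma^2 .
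\end{equation}
Their difference is a quadratic equation for $\sigma$:
\begin{equation}\label{eq:quadratic}
   27\sigma^2+(\tau^3-18\tau)\,\sigma+16-\tau^2=0 .
\end{equation}
Its discriminant is $(\tau^2-12)^3$, which suggests setting
$r=\bigl(\tau+\sqrt{\tau^2-12}\,\bigr)/6$, where the square root is the series
of $\QQ[[z]]$ with constant term $2$. Then $r$ has constant term $1$ and
$\tau=3r+1/r$. Since
\[
   \tau^3-18\tau=27(r^3-r)+\Bigl(\frac1{r^3}-\frac9r\Bigr),\qquad
   16-\tau^2=(r^3-r)\Bigl(\frac1{r^3}-\frac9r\Bigr),
\]
equation \eqref{eq:quadratic} factors as
\[
   (\sigma+r^3-r)\Bigl(27\sigma+\frac1{r^3}-\frac9r\Bigr)=0 .
\]
The second factor has constant term $-8$, so $\sigma=r-r^3$. The relations
$256z^2=\sigma\tau^3$ and $G=(\tau+3\sigma)/4$ now become \eqref{eq:param}.

Finally, $wf(w)$ is a monic cubic whose roots add up to $2G=2a+2\sigma$, and
$a$ is a multiple root by Lemma~\ref{lem:critical}. Thus
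$wf(w)=(w-a)^2(w-2\sigma)$. As $a=(\tau-\sigma)/4=(1+r^2)^2/(4r)$, this is
\eqref{eq:f}.\qed

\section{Proof of Gessel's formula (Statement \ref{A})}
\label{sec:A}

We derive a linear differential equation for $G$ from \eqref{eq:param}. Let
$\theta=z\,{\rm d}/{\rm d}z$, and put
\[
   P=(1-r^2)(1+3r^2),\qquad N=(1-3r^2)^2 .
\]
Note that $N+3P=4$ and $N+12r^2=(1+3r^2)^2$. The logarithmic derivative of the
first equation in \eqref{eq:param} reads
\[
   2=\Bigl(\frac{18r}{1+3r^2}-\frac{2r}{1-r^2}-\frac2r\Bigr)\theta r
    =-\frac{2N}{rP}\,\theta r ,
\]
and the second equation gives ${\rm d}G/{\rm d}r=-N/(4r^2)$. Therefore
\[
   \theta r=-\frac{rP}{N},\qquad \theta G=\frac{P}{4r}=G-r .
\]
In particular $(\theta-1)G=-r$ and $\theta^2G=\theta G-\theta r$. Using
\eqref{eq:param} once more, we find
\begin{align*}
   (3\theta-1)(\theta-1)G&=r-3\theta r=\frac{r(N+3P)}{N}=\frac{4r}{N},\\
   (3\theta-2)\,\theta G&=\theta G-3\theta r=\frac{P(N+12r^2)}{4rN}
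   =\frac{(1-r^2)(1+3r^2)^3}{4rN}=16z^2\cdot\frac{4r}{N}.
\end{align*}
Hence
\[
   (3\theta-2)\,\theta G=16z^2\,(3\theta-1)(\theta-1)G .
\]
For $n\geq0$, the coefficient of $z^{2n+2}$ in $G$ is $2q(0,0;2n)$. Extracting
the coefficient of $z^{2n+4}$ in the last equation gives
\[
   (6n+10)(2n+4)\,q(0,0;2n+2)=16\,(6n+5)(2n+1)\,q(0,0;2n),
\]
that is,
\[
   q(0,0;2n+2)=16\,\frac{(n+5/6)(n+1/2)}{(n+2)(n+5/3)}\;q(0,0;2n).
\]
Since $q(0,0;0)=1$, formula \eqref{eq:gessel} follows by induction.\qed

\section{Proof of the algebraicity of the complete GF (Statement \ref{B})}
\label{sec:B}

By \eqref{eq:param}, the series $r$ and $G$ are algebraic over $\QQ(z)$. By
\eqref{eq:key}, $U(x)$ and $V(y)$ are roots of the monic cubics
$wf(w)-wI(x)$ and $wf(w)-wJ(y)$, whose coefficients lie in $\QQ(x,y,z,r)$ by
\eqref{eq:f}. Thus $G$, $U(x)$ and $V(y)$ are algebraic over $\QQ(x,y,z)$. By
\eqref{eq:GUV}, so are $Q(0,0)$, $Q(x,0)$ and $Q(0,y)$, and by
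\eqref{eq:functional}, so is $Q(x,y)$.\qed

\section{Conclusion}

\subsection*{Comparison with the earlier elementary proofs}
Two stages of \cite{BM,BBMR} have disappeared. First, no algebraic root of the
kernel is constructed or substituted into $Q$, so there is no need for
estimates on the support of the series. Second, the elimination of three
unknown series is replaced by the subtraction of the two equations
\eqref{eq:system}. The parameter $r$ is neither guessed nor computed by
machine: it comes from the discriminant of \eqref{eq:quadratic}. The same
parameter then gives \eqref{eq:gessel} without any hypergeometric identity.

\subsection*{Relation with known formulas}
The parametrization \eqref{eq:param} is equivalent to those in the literature.
The series $T=1/r^2$ satisfies $T=1+256z^2T^3/(T+3)^3$, and is van Hoeij's
parameter, see \cite[Appendix]{BK} and \cite[Theorem~1]{BM}. With
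$r=(1+4s)^{-1/2}$, equations \eqref{eq:param} become
\[
   z^2=\frac{s(1+s)^3}{(1+4s)^3},\qquad G=\frac{1+8s+4s^2}{(1+4s)^{3/2}},
\]
which is the form used in \cite{BKR}. The expression by zeta functions from
which \cite{BKR} deduces \ref{A} and \ref{B} is not needed here, and we have
not rederived it.

\end{document}
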